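\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Oe}{\widehat{OE}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\tA}{\widetilde{Aut}}

\title{Profinite genus of free products with arbitrary amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the profinite genus of an efficient amalgamated free product $G_1*_HG_2$ among the amalgams of $G_1$ and $G_2$ over $H$. The subgroup $H$ need not be finite, or even finitely generated. The factors satisfy a fixed point condition which extends the one that Bessa, Porto and Zalesskii used for finite $H$, and which cannot be omitted. The genus is finite for virtually cyclic $H$, but it is infinite for an amalgam of two plane crystallographic groups over $\Z^2$. The main tool is an isomorphism criterion for finite graphs of profinite groups with unrestricted vertex and edge groups.
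\end{abstract}

\section{Introduction}

The finite quotients of a finitely generated residually finite group $G$ are encoded in its profinite completion $\widehat G$. They need not determine $G$, as the examples of Baumslag \cite{Bau} show. The failure is measured by the genus: for a family $\mathcal X$ of groups, $g(G,\mathcal X)$ is the number of isomorphism classes of groups $B\in\mathcal X$ with $\widehat B\cong\widehat G$.

Amalgamated free products are among the few groups for which formulas for the genus exist. Grunewald and Zalesskii \cite{GZ} studied amalgams of finite groups. Bessa, Porto and Zalesskii \cite{BPZ2} kept the amalgamated subgroup $H$ finite, but allowed the factors to be $\Oe$-groups, that is, groups whose completions fix a vertex in every action on a profinite tree with finite edge stabilizers. Let $\W$ be the family of all amalgams of $G_1$ and $G_2$ over $H$. For $G=G_1*_HG_2$ with $\widehat G_1\not\cong\widehat G_2$ they proved \cite[Theorem 1.2]{BPZ2} that
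\begin{equation}\label{old}
g(G,\W)=\bigl|\tA_{G_2}(H)\backslash\tA_{\widehat G_2}(H)\,\widetilde N^+\,\tA_{\widehat G_1}(H)/\tA_{G_1}(H)\bigr|.
\end{equation}
Here $Aut_X(H)$ is the stabilizer of $H$ in $Aut(X)$, a tilde denotes the image in $Out(H)$, and $N^+$ consists of those $n\in N_{\widehat G}(H)$ for which $G_1$ and $n^{-1}G_2n$ generate $\widehat G$ topologically. HNN-extensions over finite subgroups are treated in \cite{BPZ3}. For infinite edge groups there are results on particular classes, such as graph manifold groups \cite{Wil}, but we know of no general formula.

\begin{question}
What is the genus of $G_1*_HG_2$ when $H$ is infinite?
\end{question}

To state our answer, let $G_1,G_2$ be finitely generated residually finite groups with a common subgroup $H\neq G_1,G_2$. We call $G=G_1*_HG_2$ \emph{efficient} if $H$ is closed in the profinite topology of each $G_i$ and both maps $\widehat G_i\to\widehat G$ are injective. This is automatic for finite $H$. It is weaker than the usual notion, since the closure $\Hb$ of $H$ in $\widehat G$ is not required to be $\widehat H$. From now on $\W$ is the family of all efficient groups of the form
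$$G_\alpha=G_1*_{H,\alpha}G_2,\qquad \alpha\in Aut(H),$$
where $h\in H\le G_1$ is identified with $\alpha(h)\in G_2$.

We say that $G_i$ is an \emph{$\Oe_H$-group} if $\widehat G_i$ fixes a vertex in every action on a profinite tree whose edge stabilizers embed in $\Hb$. For finite $H$ this holds for all $\Oe$-groups. For arbitrary $H$ it holds for all FAb groups, in particular for groups with property (T), and for triangle reflection groups. It also holds for virtually polycyclic groups whose Hirsch length exceeds that of $H$ by at least two.

Let $Out^c(H)\le Out(H)$ consist of the classes of those automorphisms which extend to automorphisms of $\Hb$, and let $\iota:Out^c(H)\to Out(\Hb)$ be the natural map. Let $L_i$ be the image of $N_{\widehat G_i}(\Hb)$ in $Out(\Hb)$, and put
\begin{equation}\label{omega}
L=\overline{\langle L_1,L_2\rangle},\qquad \Omega=\{q\in L\mid \overline{\langle L_1,\,q^{-1}L_2q\rangle}=L\}.
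\end{equation}

\begin{thm}\label{main}
Let $G=G_1*_HG_2$ be an efficient amalgam of $\Oe_H$-groups over an arbitrary subgroup $H$. Suppose that no isomorphism $\widehat G_1\to\widehat G_2$ maps $\Hb$ onto $\Hb$. Then
$$g(G,\W)=\Bigl|\tA_{G_2}(H)\Big\backslash\,\iota^{-1}\bigl(\tA_{\widehat G_2}(\Hb)\,\Omega\,\tA_{\widehat G_1}(\Hb)\bigr)\Big/\tA_{G_1}(H)\Bigr|.$$
\end{thm}

The cases in which the factors can be interchanged are settled in Theorem \ref{genus}. Unlike $N^+$, whose computation was left open in \cite[Section 6.1]{BPZ2}, the set $\Omega$ is read off from the two factors. We show that $\Omega=\widetilde N^+$ for every $H$, so Theorem \ref{main} contains (\ref{old}).

For infinite $H$ the set $\Omega$ can make the genus infinite, and this happens as early as it possibly can.

\begin{thm}\label{threshold}
\begin{itemize}
\item[(i)] If $H$ is virtually cyclic, then $g(G,\W)$ is finite.
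\item[(ii)] Let $G_1,G_2$ be the Euclidean triangle reflection groups of types $(2,4,4)$ and $(2,3,6)$. Some amalgam $G=G_1*_{\Z^2}G_2$ over their translation lattices has infinite genus $g(G,\W)$.
\end{itemize}
\end{thm}

The groups in (ii) are semidirect products of $\Z^2$ by the free product of the dihedral groups of orders $8$ and $12$. The closest earlier examples that we know are Piwek's infinite families of groups $\Z^n\rtimes F_2$, $n\ge12$, with a common completion \cite{Piw}.

Theorem \ref{main} is deduced from a result with no hypothesis on vertex or edge groups. Let $\Pi$ be the fundamental group of a finite graph of profinite groups, with vertex groups $\Pi_v$ and edge groups $\Pi_e$. A closed subgroup is \emph{elliptic} if it is conjugate into some $\Pi_v$. Two homomorphisms $f,g:\Pi\to K$ are \emph{locally conjugate}, written $f\sim g$, if on each $\Pi_v$ they differ by an inner automorphism of $K$. A homomorphism $f:\Pi\to\Pi'$ between two such fundamental groups is \emph{admissible} if it maps elliptic subgroups to elliptic subgroups. It is a \emph{local equivalence} if it is admissible and there is an admissible $f':\Pi'\to\Pi$ with $f'f\sim id$ and $ff'\sim id$. Finally, put
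$$\chi(\Pi)=\sum_v[\Pi_v]-\sum_e[\Pi_e],$$
an element of the free abelian group on the conjugacy classes of closed subgroups of $\Pi$. A homomorphism $f$ acts on such sums by $f_*[A]=[f(A)]$.

\begin{thm}\label{graphs}
Let $\Pi,\Pi'$ be fundamental groups of finite graphs of profinite groups. For a homomorphism $f:\Pi\to\Pi'$ the following are equivalent:
\begin{itemize}
\item[(i)] $f$ is locally conjugate to an isomorphism $g$ with $g$ and $g^{-1}$ admissible;
\item[(ii)] $f$ is a local equivalence and $f_*\chi(\Pi)=\chi(\Pi')$.
\end{itemize}
\end{thm}

The proof counts homomorphisms to finite groups and applies M\"obius inversion. This idea goes back to Gasch\"utz \cite{Gas} and Lov\'asz \cite{Lov}, and related counts are used for profinite completions in \cite{GJ,HMP}. Here the count is made inside a single local conjugacy class. Such a class is always finite, which is why no finiteness assumption is needed.

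The genus that we compute is relative to $\W$; we do not compute it among all finitely generated residually finite groups. The hypothesis on the factors cannot be deleted from the genus formula (Example \ref{needed}). For doubles, however, the underlying isomorphism criterion needs neither this hypothesis nor efficiency (Theorem \ref{double}).

Section 2 collects facts on profinite trees and amalgams, and Section 3 discusses the fixed point condition. Sections 4 and 5 solve the abstract and the profinite isomorphism problems; Theorem \ref{graphs} is proved in Section 5. Theorems \ref{main} and \ref{threshold} are proved in Section 6.

Our references are \cite{RZ} for profinite groups, \cite{R} for profinite trees and \cite{S} for Bass--Serre theory. Homomorphisms of profinite groups are continuous, their subgroups are closed, and generation is topological. We write $x^g=g^{-1}xg$ and $\tau_g(x)=gxg^{-1}$. Unless stated otherwise, an amalgamated subgroup differs from both factors.

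\section{Preliminary Results}

We often use two consequences of passing to finite quotients. In a profinite group, $A\le A^g$ implies $A=A^g$. Also, two subgroups of a profinite group, or two homomorphisms into it, are conjugate as soon as they are conjugate in every finite quotient.

A profinite graph is a \emph{profinite tree} if its augmented chain complex over $\widehat\Z$ is exact. Exactness at the vertex module is equivalent to connectedness. We need the following facts.
\begin{itemize}
\item[(T1)] In a profinite tree, connected subgraphs and non-empty intersections of subtrees are subtrees \cite[Section 2.4]{R}.
\item[(T2)] The fixed set of a profinite group acting on a profinite tree is empty or a subtree. It is non-empty if the group is finite \cite[Theorems 4.1.5, 4.1.8]{R}.
\item[(T3)] Let $U$ act on a profinite tree $T$ and let $U_0$ be generated by the vertex stabilizers. Then $U_0\backslash T$ is a profinite tree and $U/U_0$ is projective \cite[Section 4.1]{R}.
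\item[(T4)] Let $A$ act on a profinite tree without a fixed vertex, and suppose that $A$ has no non-abelian free pro-$p$ subgroup for any $p$. Then $A$ has a normal subgroup $K$ fixing an edge such that all Sylow subgroups of $A/K$ are virtually procyclic (see \cite{Z} or \cite[Theorem 4.2.11]{R}, where the possible $A/K$ are listed).
\end{itemize}

Let $\Gamma$ be a finite connected graph with a chosen maximal subtree. Suppose that it carries profinite groups $\Pi_v,\Pi_e$ and embeddings $\partial_i:\Pi_e\to\Pi_{d_i(e)}$, $i=0,1$. The fundamental group $\Pi$ is defined by a universal property. Homomorphisms from $\Pi$ to a profinite group $K$ correspond to families $(\phi_v:\Pi_v\to K,\ t_e\in K)$ such that
\begin{equation}\label{edge}
\phi_{d_0(e)}\partial_0=\tau_{t_e}\phi_{d_1(e)}\partial_1\qquad\text{for all edges }e,
\end{equation}
and $t_e=1$ on the maximal subtree. The graph of groups is \emph{proper} if the $\Pi_v$ embed in $\Pi$. Replacing all groups by their images gives a proper graph of groups with the same fundamental group, and in Theorem \ref{graphs} we make this replacement. Then $\Pi$ acts on its standard profinite tree, whose vertex and edge stabilizers are the conjugates of the $\Pi_v$ and $\Pi_e$. The completion of the fundamental group of any finite graph of abstract groups is obtained in this way from the closures of the images of the vertex and edge groups.

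Parts (ii) and (iii) of the next proposition refine the description of normalizers in \cite[Section 2.2]{BPZ3}, which covers $n=1$.

\begin{prop}\label{normalizer}
Let $P=P_1\amalg_CP_2$ be a proper profinite amalgam. Put $N=N_P(C)$ and $N_i=N_{P_i}(C)$.
\begin{itemize}
\item[(i)] If $i\ne j$ or $g\notin P_i$, then $P_i\cap P_j^g\le C^b$ for some $b\in P_i$.
\item[(ii)] The vertices and edges of the standard tree fixed by $C$ are the cosets $xP_1$, $xP_2$ and $xC$ with $x\in N$.
\item[(iii)] If $n\in N$ and $P_1,P_2^n$ generate $P$, then $N_1,N_2^n$ generate $N$.
\end{itemize}
\end{prop}

\begin{proof}
(i) is \cite[Corollary 7.1.5]{R}.

(ii) If $C$ fixes $gC$, then $C^g\le C$, so $g\in N$. If $C$ fixes $gP_i$ and $j\neq i$, then $C^g\le P_i\cap P_j^g\le C^b$ with $b\in P_i$. Hence $gb^{-1}\in N$, and $gP_i=gb^{-1}P_i$. The converse is clear.

(iii) The standard tree $S$ has vertex set $V=P/P_1\sqcup P/P_2$ and edge set $E=P/C$. Define a graph $S'$ with the same vertices and edges, in which $gC$ joins $gP_1$ to $gn^{-1}P_2$. It is connected because $P_1$ and $P_2^n$ generate $P$. So the boundary maps $d,d':[[\widehat\Z E]]\to[[\widehat\Z V]]$ of $S$ and $S'$ have the same image. As $d$ is injective, $d^{-1}d'$ is a surjective $P$-endomorphism of $[[\widehat\Z E]]$. For every $m\geq1$ and every open normal $U\le P$ it induces a surjection, hence a bijection, of the finite module $(\Z/m)[U\backslash E]$. It is therefore injective, and $S'$ is a profinite tree.

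By (T2) the subgraph of $S'$ fixed by $C$ is connected. Let $W$ be an open subgroup of $N$ containing $N_1$ and $N_2^n$. By (ii), sending $xC$, $xP_1$ and $xn^{-1}P_2$ to $xW$ for $x\in N$ defines a morphism from this subgraph onto the finite edgeless graph $N/W$. Hence $W=N$.
\end{proof}

We give $Aut(C)$ the topology of uniform convergence \cite[Section 4.4]{RZ}. Since $Inn(C)$ is compact, $Out(C)$ is a Hausdorff group, and the map $N\to Out(C)$, $n\mapsto[\tau_n]$, is continuous. For any proper amalgam $P$ we let $L_i$ be the image of $N_i$ and define $L$ and $\Omega$ by (\ref{omega}). By Proposition \ref{normalizer}(iii) with $n=1$,
\begin{equation}\label{image}
L\ \text{ is the image of }N_P(C)\text{ in }Out(C).
\end{equation}

\begin{prop}\label{efficient}
Let $G=G_1*_HG_2$ be efficient. Then $G$ is residually finite, $G\cap\Hb=H$, and $\widehat G=\widehat G_1\amalg_{\Hb}\widehat G_2$ is a proper amalgam. If a finitely generated subgroup of $G$ is conjugate in $\widehat G$ into some $\widehat G_i$, then it fixes a vertex of the Bass--Serre tree of $G$.
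\end{prop}

\begin{proof}
The decomposition of $\widehat G$ follows from the universal property. For $U$ open and normal in $\widehat G$, the group $G$ maps onto the virtually free group
$$G_U=(G_1U/U)*_{HU/U}(G_2U/U).$$
The induced map $\widehat G\to\widehat{G_U}$ sends $\widehat G_i$ onto $G_iU/U$ and $\Hb$ onto $HU/U$. Since $G_i\cap\Hb=H$, a given reduced word of $G$ remains reduced in $G_U$ for all small $U$. As $G_U$ is residually finite, this gives $G\cap\Hb=H$. The group $H$ embeds in $\widehat G_1$, so $G$ is residually finite.

A hyperbolic element of $G$ is conjugate to a cyclically reduced word of length at least two. It thus has infinite order in some $G_U$, and is not conjugate in $\widehat G$ into a factor. Finally, a finitely generated group acting on a tree without hyperbolic elements fixes a vertex \cite[I.6.5]{S}.
\end{proof}

\section{$OE_C$-groups}

\begin{deff}
Let $C$ be a profinite group. A profinite group is an \emph{$OE_C$-group} if it fixes a vertex in every action on a profinite tree whose edge stabilizers embed in $C$.
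\end{deff}

Thus $G_i$ is an $\Oe_H$-group when $\widehat G_i$ is an $OE_{\Hb}$-group. Recall that a group is FAb if all its subgroups of finite index have finite abelianization.

\begin{prop}\label{examples}
Let $A$ be a finitely generated group. Then $\widehat A$ is an $OE_C$-group in each of the following cases:
\begin{itemize}
\item[(i)] $C$ is finite and $A$ is an $\Oe$-group;
\item[(ii)] $C$ is arbitrary and $A$ is FAb;
\item[(iii)] $C$ is arbitrary and $A=\langle x_1,\dots,x_k\rangle$ with all $\langle x_i,x_j\rangle$ finite;
\item[(iv)] $C=\widehat H$, where $A$ and $H$ are virtually polycyclic with Hirsch lengths $h(A)\ge h(H)+2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) is immediate. Let $\widehat A$ act on a profinite tree $T$.

(ii) A non-trivial projective group has an open subgroup mapping onto some $\Z/p$, and hence onto $\Z_p$. So (T3) shows that every open normal $U\le\widehat A$ is generated by its vertex stabilizers, and that $U\backslash T$ is a profinite tree. The finite group $\widehat A/U$ fixes a vertex of it. By compactness $\widehat A$ fixes a vertex of $T$.

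(iii) We adapt the usual Helly argument. The cases $k\le2$ follow from (T2). For $k\ge3$ let $T_1,T_2,T_3$ be the fixed sets of $x_1$, of $x_2$ and of $\langle x_3,\dots,x_k\rangle$. By induction they are subtrees and any two of them meet. By (T1), $(T_1\cup T_2)\cap T_3$ is connected. It is the union of the non-empty closed subgraphs $T_1\cap T_3$ and $T_2\cap T_3$, so these meet.

(iv) The Sylow pro-$p$ subgroups of $\widehat A$ and $\widehat H$ are $p$-adic analytic of dimensions $h(A)$ and $h(H)$. If the edge stabilizers embed in $\widehat H$ and no vertex is fixed, then (T4) gives $h(A)\le h(H)+1$.
\end{proof}

The fixed point condition enters our proofs only through the conclusion of the next proposition, which extends \cite[Proposition 3.3]{BPZ1}.

\begin{prop}\label{factors}
Let $P=P_1\amalg_CP_2$ and $R=R_1\amalg_DR_2$ be proper amalgams, where the $P_i$ are $OE_D$-groups and the $R_i$ are $OE_C$-groups. Let $\psi:R\to P$ be an isomorphism. Then, after renumbering the $R_i$ if necessary, $\psi(R_i)$ is conjugate to $P_i$ for $i=1,2$.
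\end{prop}

\begin{proof}
The actions on the two standard trees show that $\psi$ and $\psi^{-1}$ are admissible. Since $C\ne P_i$, Proposition \ref{normalizer}(i) shows that $P_i\le P_j^g$ only if $i=j$ and $g\in P_i$. So $P$ has exactly two conjugacy classes of maximal elliptic subgroups, represented by $P_1$ and $P_2$. The same holds for $R$, and $\psi$ matches these classes.
\end{proof}

\section{Isomorphism problem for abstract amalgamations}\label{abstract}

Fix an efficient amalgam $G=G_1*_HG_2$. Both factors induce the same topology on $H$, namely that of $\Hb$. If $G_\alpha$ is also efficient, then $\alpha$ is a homeomorphism for this topology, so $[\alpha]\in Out^c(H)$. Conversely, suppose that $\alpha$ extends to $\bar\alpha\in Aut(\Hb)$. Then
\begin{equation}\label{completion}
\widehat{G_\alpha}=\widehat G_1\amalg_{\Hb,\bar\alpha}\widehat G_2,
\end{equation}
because both sides have the same homomorphisms to finite groups. In this case $G_\alpha$ is efficient if and only if the amalgam (\ref{completion}) is proper.

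We abbreviate
$$A_i=\tA_{G_i}(H)\le Out^c(H),\qquad \widehat A_i=\tA_{\widehat G_i}(\Hb)\le Out(\Hb).$$
The symbol $\widehat A_i$ does not denote a completion. Following \cite{BPZ2}, we call $G$ \emph{symmetric} if some isomorphism $\gamma:G_1\to G_2$ maps $H$ onto $H$. We call it \emph{profinitely symmetric} if some isomorphism $\widehat G_1\to\widehat G_2$ maps $\Hb$ onto $\Hb$. In the symmetric case $[\alpha]\mapsto[\gamma\alpha^{-1}\gamma]$ defines an action of $C_2$ on $A_2\backslash Out^c(H)/A_1$, since $[\gamma]A_1[\gamma]^{-1}=A_2$.

\begin{thm}\label{abstractiso}
Suppose that $G_1,G_2$ are $\Oe_H$-groups, and let $G_\alpha,G_{\alpha'}\in\W$. Then $G_\alpha\cong G_{\alpha'}$ if and only if $[\alpha']\in A_2[\alpha]A_1$, or $G$ is symmetric and $[\alpha']\in A_2[\gamma\alpha^{-1}\gamma]A_1$.
\end{thm}

\begin{proof}
Let $\psi:G_\alpha\to G_{\alpha'}$ be an isomorphism. Let $T,T'$ be the two Bass--Serre trees, regarded as $G_\alpha$-trees through $\psi$. By Propositions \ref{factors} and \ref{efficient}, every vertex stabilizer of either tree fixes a vertex of the other. We show that the trees are equivariantly isomorphic. This is a case of Forester's rigidity theorem \cite{For}, and here the argument is short.

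Since $H\ne G_i$, a vertex stabilizer fixes no other vertex of its own tree. So the vertices of each tree correspond bijectively to the maximal elliptic subgroups. This gives an equivariant bijection $V(T)\to V(T')$. Let $v_1,v_2\in V(T')$ have stabilizers $G_1,G_2$, and let $e$ be an edge of the geodesic $[v_1,v_2]$. Its stabilizer $K$ contains $H=G_1\cap G_2$. It also fixes two vertices of $T$, so $H\le K\le H^g$ for some $g\in G_\alpha$. Then $\Hb=\Hb^g$, and $H=K=H^g$ by Proposition \ref{efficient}.

Extend the bijection by mapping each edge of $T$ to the geodesic between the images of its ends. The first and last edges of $[v_1,v_2]$ have stabilizer $H$, so this map is locally injective, and hence injective. It is already onto on vertices, so $v_1$ and $v_2$ are adjacent.

Thus, after composing with an inner automorphism, $\psi$ maps the factors onto the factors and $H$ onto $H$. Suppose first that its restrictions are $b_i\in Aut_{G_i}(H)$. The amalgamation relations give $\alpha'=b_2\alpha b_1^{-1}$ on $H$. If instead $\psi$ interchanges the factors, then $G$ is symmetric. The restrictions of $\psi$ to $G_1$ and $G_2$ are then $b_2\gamma$ and $b_1\gamma^{-1}$ with $b_i\in Aut_{G_i}(H)$, and $\alpha'=b_2\gamma\alpha^{-1}\gamma b_1^{-1}$ on $H$. Conversely, either equation defines an isomorphism. Since inner automorphisms of $H$ extend to $G_i$, the equations may be read in $Out(H)$.
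\end{proof}

\section{Profinite isomorphism problem}

\subsection{Graphs of groups}

Let $\Pi$ be the fundamental group of a finite graph of profinite groups. Locally conjugate homomorphisms are conjugate on every elliptic subgroup. Hence $\sim$ is preserved by composition with any homomorphism on the left, and with any admissible homomorphism on the right. We call the $\sim$-classes in $Hom(\Pi,Q)$ \emph{local classes}.

\begin{lem}\label{count}
Let $Q$ be a finite group. The local class of $\phi:\Pi\to Q$ has exactly
$$|Q|\,\frac{\prod_e|C_Q(\phi(\Pi_e))|}{\prod_v|C_Q(\phi(\Pi_v))|}$$
elements. In particular, it is finite.
\end{lem}

\begin{proof}
Count the families $(\phi_v,t_e)$ that satisfy (\ref{edge}) and have $\phi_v$ conjugate to $\phi|_{\Pi_v}$, with no condition on the maximal subtree. There are $[Q:C_Q(\phi(\Pi_v))]$ choices for $\phi_v$. Once these are made, there are $|C_Q(\phi(\Pi_e))|$ choices for $t_e$.

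Fix a vertex $v_0$. The tuples $(x_v)\in Q^{V(\Gamma)}$ with $x_{v_0}=1$ act on these families by
$$\phi_v\mapsto\tau_{x_v}\phi_v,\qquad t_e\mapsto x_{d_0(e)}\,t_e\,x_{d_1(e)}^{-1}.$$
For each family exactly one tuple makes $t_e=1$ on the maximal subtree. So the number of families is $|Q|^{|V(\Gamma)|-1}$ times the size of the local class.
\end{proof}

\begin{lem}\label{independence}
Let $K_1,\dots,K_r$ be pairwise non-conjugate subgroups of a profinite group $\Pi$, and let $n_1,\dots,n_r\in\Z$. Suppose that $\prod_i|C_Q(\phi(K_i))|^{n_i}=1$ for every homomorphism $\phi$ from $\Pi$ to a finite group $Q$. Then all $n_i$ are zero.
\end{lem}

\begin{proof}
Suppose not, and discard the $K_i$ with $n_i=0$. Let $Y$ be a finite continuous $\Pi$-set and put $y_i=|Y^{K_i}|$. Add $m\ge0$ fixed points to $Y$, and let $Q$ be the symmetric group of the resulting set. The centralizer of $K_i$ in $Q$ has order $(y_i+m)!\,c_i$, where $c_i$ does not depend on $m$. Comparing $m$ with $m-1$ gives $\prod_i(y_i+m)^{n_i}=1$ for all $m\ge1$. The rational function $\prod_i(y_i+x)^{n_i}$ is therefore equal to $1$, and so $\sum_in_iy_i=0$.

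Choose a finite quotient $F$ of $\Pi$ in which the images $F_i$ of the $K_i$ are pairwise non-conjugate. Choose $j$ with $|F_j|$ minimal, and take $Y=F/F_j$. Then $y_i\ne0$ only for $i=j$, and $y_j>0$. Hence $n_j=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
(i)$\Rightarrow$(ii). The map $f$ is a local equivalence, with $f'=g^{-1}$, and $f_*\chi(\Pi)=g_*\chi(\Pi)$. Identify $\Pi$ with $\Pi'$ through $g$. The two decompositions have the same elliptic subgroups, hence the same local classes. Computing the size of a class in both ways by Lemma \ref{count}, we see that $\chi(\Pi)-\chi(\Pi')=\sum n_i[K_i]$ satisfies the hypothesis of Lemma \ref{independence}. So it is zero.

(ii)$\Rightarrow$(i). Let $f'$ be as in the definition of a local equivalence. Since $f'f\sim id$, we also have $f'_*\chi(\Pi')=\chi(\Pi)$. For every finite group $Q$, composition with $f$ and with $f'$ gives mutually inverse bijections between the local classes in $Hom(\Pi',Q)$ and those in $Hom(\Pi,Q)$. By Lemma \ref{count} and the equality $f_*\chi(\Pi)=\chi(\Pi')$, corresponding classes have the same size.

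Let $\lambda'\subseteq Hom(\Pi',Q)$ and $\lambda\subseteq Hom(\Pi,Q)$ be corresponding classes, and let $Q_0\le Q$. The members of $\lambda'$ with image inside $Q_0$ form a union of local classes of $Hom(\Pi',Q_0)$, and similarly for $\lambda$. The bijection for $Q_0$ matches the classes in these two unions. So $\lambda$ and $\lambda'$ have equally many members with image inside $Q_0$. By M\"obius inversion over the subgroups of $Q$, they contain equally many epimorphisms.

Apply this to the class of the projection $\pi_U:\Pi'\to\Pi'/U$, for $U$ open and normal. We find that the set $X_U$ of epimorphisms $\Pi\to\Pi'/U$ locally conjugate to $\pi_Uf$ is finite and non-empty. The $X_U$ form an inverse system. An element of its limit is an epimorphism $g:\Pi\to\Pi'$. On each vertex group $g$ is conjugate to $f$ modulo every $U$, so $g\sim f$. Symmetrically, there is an epimorphism $g':\Pi'\to\Pi$ with $g'\sim f'$. Both are admissible.

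The map $\theta=g'g$ is surjective and $\theta\sim id$. So $\phi\mapsto\phi\theta$ is an injective map from each local class in $Hom(\Pi,Q)$ to itself. The class is finite, so this map is onto. Thus every homomorphism from $\Pi$ to a finite group kills $\ker\theta$. Hence $\theta$ is injective and $g$ is an isomorphism. Finally, $gg'\sim id$ gives $g'\sim g^{-1}$, so $g^{-1}$ is admissible.
\end{proof}

\begin{rem}
Up to local conjugacy, an admissible map is just a list of homomorphisms from vertex groups to vertex groups whose restrictions to each edge group are conjugate. Such conjugacy can be tested in finite graphs of finite groups. Namely, $a:K\to\Pi_v$ and $b:K\to\Pi_w$ are conjugate in $\Pi$ if and only if, modulo every open normal $U\le\Pi$, they are related by finitely many conjugations within vertex groups and transports across edges. Sufficiency follows by compactness. For necessity, let $a=\tau_gb$. Then $a(K)$ fixes a subtree of the standard tree $S$ containing $\Pi_v$ and $g\Pi_w$. Its image in the finite graph $U\backslash S$ is connected, and a path in that image gives the required moves.
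\end{rem}

\begin{cor}
Let $G,G'$ be fundamental groups of finite graphs of finitely generated FAb groups, with arbitrary edge groups. Then $\widehat G\cong\widehat{G'}$ if and only if there is a local equivalence $f:\widehat G\to\widehat{G'}$ with $f_*\chi(\widehat G)=\chi(\widehat{G'})$.
\end{cor}

\begin{proof}
By Proposition \ref{examples}(ii), every isomorphism between the completions is admissible, and so is its inverse. Apply Theorem \ref{graphs}.
\end{proof}

\subsection{Amalgamating given subgroups}

Let $P=P_1\amalg_CP_2$ be a proper amalgam, with $L_i$, $L$ and $\Omega$ as in Section 2. Put $N^+=\{n\in N_P(C)\mid P_1,P_2^n\text{ generate }P\}$. Let $R=R_1\amalg_DR_2$ be another profinite amalgam. A \emph{matching} is a pair of isomorphisms $\beta_i:R_i\to P_i$, $i=1,2$, with $\beta_i(D)=C$. Its \emph{defect} is the class of $(\beta_2|_D)(\beta_1|_D)^{-1}$ in $Out(C)$.

\begin{thm}\label{profiso}
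The following are equivalent:
\begin{itemize}
\item[(i)] $R$ is proper, and some isomorphism $R\to P$ maps $R_i$ onto a conjugate of $P_i$ for $i=1,2$;
\item[(ii)] there is a matching whose defect lies in $\Omega$.
\end{itemize}
Moreover, the image $\widetilde N^+$ of $N^+$ in $Out(C)$ is equal to $\Omega$.
\end{thm}

\begin{proof}
Proposition \ref{normalizer}(iii) and (\ref{image}) give $\widetilde N^+\subseteq\Omega$.

(i)$\Rightarrow$(ii). We may assume that the isomorphism $\psi$ has $\psi(R_1)=P_1$. By Proposition \ref{normalizer}(i), after a further conjugation by an element of $P_1$ we have $\psi(D)\le C$. The same statement in $R$ shows that $\psi^{-1}(C)$ lies in a conjugate of $D$. Hence $\psi(D)=C$. The group $\psi(R_2)$ is then a conjugate of $P_2$ containing $C$. By Proposition \ref{normalizer}(ii) it equals $P_2^n$ with $n\in N_P(C)$, and $n\in N^+$ because $\psi$ is onto. The maps $\beta_1=\psi|_{R_1}$ and $\beta_2=\tau_n\psi|_{R_2}$ form a matching with defect $[\tau_n]\in\Omega$.

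(ii)$\Rightarrow$(i). Let $(\beta_1,\beta_2)$ have defect $q\in\Omega$. By (\ref{image}), and since $C\le N_P(C)$, there is $n\in N_P(C)$ with $\tau_n=\beta_2\beta_1^{-1}$ on $C$. The maps $\beta_1$ and $\tau_n^{-1}\beta_2$ agree on $D$, so they define $f:R\to P$. This map is injective on the factors, so $R$ is proper.

Identify $Out(D)$ with $Out(C)$ through $\beta_1$. The images of $N_{R_1}(D)$ and $N_{R_2}(D)$ become $L_1$ and $q^{-1}L_2q$. As $q\in\Omega$, the image of $N_R(D)$ is $L$, and so contains $q$. Hence there is $m\in N_R(D)$ with $\tau_m=\beta_1^{-1}\beta_2$ on $D$. The maps $\beta_1^{-1}$ and $\tau_m\beta_2^{-1}$ agree on $C$, so they define $f':P\to R$.

Both $f$ and $f'$ are admissible. Each of $f'f$ and $ff'$ is the identity on the first factor and a conjugation on the second. Also
$$f_*\chi(R)=[P_1]+[P_2]-[C]=\chi(P).$$
Theorem \ref{graphs} gives an isomorphism $\psi\sim f$, which proves (i).

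After a conjugation, this $\psi$ restricts to $\beta_1$ on $R_1$ and to $\tau_{n'}^{-1}\beta_2$ on $R_2$, for some $n'\in P$. These agree on $D$, so $n'$ normalizes $C$ and induces $q$. Since $\psi$ is onto, $n'\in N^+$. Every $q\in\Omega$ is the defect of a matching: take for $R$ the amalgam of $P_1$ and $P_2$ twisted by a representative of $q$. Thus $\Omega\subseteq\widetilde N^+$.
\end{proof}

Under the hypotheses of Proposition \ref{factors} we conclude that $R\cong P$ if and only if, for one of the two numberings of the $R_i$, there is a matching with defect in $\Omega$. This is an exact classification. For finite $C$, the number of isomorphism classes was bounded from above in \cite[Section 5]{BPZ2}.

\section{Genus when given subgroups are amalgamated}

\subsection{The formula}

We keep the notation of Section \ref{abstract} and put $\K=\widehat A_2\,\Omega\,\widehat A_1$. If $G$ is not profinitely symmetric, let $\cS=\K$. Otherwise choose an isomorphism $\delta:\widehat G_1\to\widehat G_2$ with $\delta(\Hb)=\Hb$, let $\xi\in Out(\Hb)$ be the class of its restriction, and let
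$$\cS=\K\cup\xi\K^{-1}\xi.$$
The first case of the next theorem contains Theorem \ref{main}.

\begin{thm}\label{genus}
Let $G=G_1*_HG_2$ be an efficient amalgam of $\Oe_H$-groups, and let $\alpha\in Aut(H)$. Then $G_\alpha$ lies in $\W$ and has completion isomorphic to $\widehat G$ if and only if $[\alpha]\in\iota^{-1}(\cS)$. Consequently
$$g(G,\W)=\begin{cases}\ \bigl|A_2\backslash\iota^{-1}(\cS)/A_1\bigr|&\text{if $G$ is not symmetric,}\\[3pt] \ \bigl|\bigl(A_2\backslash\iota^{-1}(\cS)/A_1\bigr)/C_2\bigr|&\text{if $G$ is symmetric.}\end{cases}$$
\end{thm}

\begin{proof}
Both conditions imply $[\alpha]\in Out^c(H)$, so we assume this. Let $R$ be the amalgam (\ref{completion}) and let $P=\widehat G$. By Proposition \ref{factors} and Theorem \ref{profiso}, $R$ is proper and isomorphic to $P$ if and only if, for one of the two numberings of its factors, there is a matching with defect in $\Omega$.

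For the given numbering, a matching is a pair $b_i\in Aut_{\widehat G_i}(\Hb)$, and its defect is $[b_2\bar\alpha b_1^{-1}]$. This can be made to lie in $\Omega$ if and only if $[\bar\alpha]\in\K$.

For the opposite numbering, a matching exists only if $G$ is profinitely symmetric. It then has the form $(b_1\delta^{-1},b_2\delta)$ with $b_i\in Aut_{\widehat G_i}(\Hb)$, and its defect is $[b_2\delta\bar\alpha^{-1}\delta b_1^{-1}]$. This can be made to lie in $\Omega$ if and only if $\xi[\bar\alpha]^{-1}\xi\in\K$, that is, $[\bar\alpha]\in\xi\K^{-1}\xi$.

This proves the first assertion. The formulas follow from it and Theorem \ref{abstractiso}.
\end{proof}

\begin{rem}
Suppose that $\widehat G_1,\widehat G_2$ fix a vertex in every action on a profinite tree, as in Proposition \ref{examples}(ii) and (iii). Then Theorem \ref{genus} gives the genus among \emph{all} the groups $G_\alpha$, efficient or not. Indeed, let $\widehat{G_\alpha}\cong\widehat G$, and let $R_i$ be the image of $\widehat G_i$ in $\widehat{G_\alpha}$. The two decompositions have the same elliptic subgroups. Comparing the maximal ones, we see that $R_1,R_2$ are isomorphic to $\widehat G_1,\widehat G_2$ in some order. Finitely generated profinite groups are Hopfian, so both maps $\widehat G_i\to R_i$ are injective. Thus $G_\alpha$ is efficient.
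\end{rem}

The next corollary extends the simplifications of \cite[Theorem 1.3]{BPZ2} to arbitrary $H$, and adds a further one.

\begin{cor}
In Theorem \ref{genus} the following hold.
\begin{itemize}
\item[(i)] If $L=L_2L_1$, then $\K=\widehat A_2\widehat A_1$. This is the case if $H$ is cyclic, or if $H$ is central in or a retract of one of the factors.
\item[(ii)] If $L$ is pronilpotent, then $\K=\widehat A_2L\widehat A_1$.
\end{itemize}
\end{cor}

\begin{proof}
(i) We have $1\in\Omega\subseteq L$ and $L_i\le\widehat A_i$. If $H$ is cyclic, then $Out(\Hb)$ is abelian. In the other two cases one of the $L_i$ is trivial.

(ii) For $q\in L$, the groups $L_2$ and $q^{-1}L_2q$ agree modulo $\overline{[L,L]}$, which lies in the Frattini subgroup of $L$. Hence $\Omega=L$.
\end{proof}

\subsection{Infinite genus}

\begin{proof}[Proof of Theorem \ref{threshold}]
(i) The group $G_\alpha$ depends only on $[\alpha]$, so it suffices that $Out(H)$ be finite. If $H$ is infinite, choose a characteristic infinite cyclic subgroup $Z$ of finite index. The automorphisms acting trivially on $Z$ and $H/Z$ have finite index in $Aut(H)$. Their image in $Out(H)$ is a quotient of the finite group $H^1(H/Z,Z)$.

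(ii) In $GL_2(\Z)$ put
$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad r=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The groups $L_1=\langle t,r\rangle$ and $L_2=\langle t,ru\rangle$ are dihedral of orders $8$ and $12$, and together they generate $GL_2(\Z)$. Let $H=\Z^2$, $G_i=H\rtimes L_i$ and $G=G_1*_HG_2$. Then $G_1,G_2$ are the plane groups $p4m$ and $p6m$, that is, the two triangle reflection groups of the statement. They are $\Oe_H$-groups by Proposition \ref{examples}(iii). The natural map $\widehat G\to\widehat\Z^2\rtimes GL_2(\widehat\Z)$ is injective on $\widehat G_i=\widehat\Z^2\rtimes L_i$, so $G$ is efficient. It is not profinitely symmetric, since $|L_1|\ne|L_2|$.

The image of $N_{\widehat G_i}(\Hb)$ in $Out(\Hb)=GL_2(\widehat\Z)$ is $L_i$, as our notation suggests, and $L$ is the closure of $GL_2(\Z)$. The group $A_i$ normalizes $L_i$, and the centralizer of $L_i$ in $GL_2(\Z)$ is $\{\pm1\}$. So $A_i$ is finite. By Theorem \ref{main} it is enough to show that $\Omega\cap GL_2(\Z)$ is infinite.

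We claim that $u^k\in\Omega$ whenever $2k+1=5^j$ with $j\ge1$. Let $\Lambda$ be the closure of $\langle L_1,u^{-k}L_2u^k\rangle$, and put $\Lambda^+=\Lambda\cap SL_2(\widehat\Z)$. Since $u^{-k}r=ru^k$, the group $\Lambda^+$ contains
$$r\cdot u^{-k}(ru)u^k=u^{2k+1}=u^{5^j}$$
and its transpose $tu^{5^j}t$. So for every prime $p\ne5$ it contains all upper and lower unitriangular matrices of the direct factor $SL_2(\Z_p)$. Hence it contains $\prod_{p\ne5}SL_2(\Z_p)$.

It also contains
$$w=t\cdot u^{-k}tu^k=\begin{pmatrix}1&k\\-k&1-k^2\end{pmatrix}.$$
We have $k\equiv2\pmod5$. So modulo $5$ the matrix $w$ is non-scalar of trace $-2$, and $w^2$ is a non-trivial unipotent. The group $L_1$ normalizes $\Lambda^+$ and fixes no line of $\f_5^2$. Therefore the image of $\Lambda^+$ modulo $5$ contains two non-trivial unipotents with different fixed lines, and is $SL_2(\f_5)$. For $p\ge5$, a closed subgroup of $SL_2(\Z_p)$ that maps onto $SL_2(\f_p)$ is the whole group \cite[IV.3.4, Lemma 3]{Se}. Thus $\Lambda^+$ projects onto $SL_2(\Z_5)$, and so $\Lambda^+=SL_2(\widehat\Z)$. As $t\in\Lambda$, we get $GL_2(\Z)\le\Lambda$, that is, $\Lambda=L$. This proves the claim.
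\end{proof}

\subsection{Doubles}

When $G_2$ is a copy of $G_1$ and $G$ is the double, the profinite isomorphism problem can be solved with no hypothesis beyond finite generation. The second half of the proof is the argument of \cite[Theorem 2.2]{HMP}. Counting on doubles of free groups also appears in \cite{Wang}.

\begin{thm}\label{double}
Let $G_1$ be a finitely generated residually finite group, $H$ any subgroup and $\alpha\in Aut(H)$. Put $G=G_1*_HG_1$ and $G_\alpha=G_1*_{H,\alpha}G_1$. Then $\widehat{G_\alpha}\cong\widehat G$ if and only if $\alpha$ extends to an automorphism of $\widehat G_1$.
\end{thm}

\begin{proof}
Sufficiency is clear. For $Q$ finite and $\phi:H\to Q$, let $a(\phi)$ be the number of extensions of $\phi$ to $G_1$. Only finitely many of these numbers are non-zero. We have
$$|Hom(G,Q)|=\sum_\phi a(\phi)^2,\qquad |Hom(G_\alpha,Q)|=\sum_\phi a(\phi)\,a(\phi\alpha).$$
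If $\widehat{G_\alpha}\cong\widehat G$, these sums are equal. Since $\phi\mapsto\phi\alpha$ is a bijection, it follows that $\sum_\phi(a(\phi)-a(\phi\alpha))^2=0$. So $a(\phi)=a(\phi\alpha)$ for all $Q$ and $\phi$. By M\"obius inversion, $\phi$ and $\phi\alpha$ also have equally many surjective extensions.

In particular, for every finite quotient $\pi:\widehat G_1\to Q$, the set of epimorphisms $\widehat G_1\to Q$ that restrict to $\pi\alpha$ on $H$ is finite and non-empty. In the inverse limit we obtain a surjective endomorphism of $\widehat G_1$ extending $\alpha$. It is an automorphism because $\widehat G_1$ is Hopfian.
\end{proof}

Together with the abstract classification in \cite[Section 4.2]{BPZ2}, this shows that the formula $g(G,\W)=|(A_1\backslash\widehat A_1/A_1)/C_2|$ of \cite[Section 6.3.1]{BPZ2} for a double over a finite subgroup holds for every finite or one-ended $G_1$, with no assumption on $\widehat G_1$. Some hypothesis is still needed to count the abstract isomorphism classes.

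\begin{exa}\label{needed}
Let $H$ be the additive group of $\f_{16}$, and let $a\in Aut(H)$ be multiplication by a primitive fifth root of unity. Let $G$ be the double of $G_1=H\rtimes_a\Z$ over $H$. The group $\widehat A_1$ is the normalizer of $\langle a\rangle$ in $Aut(H)$, and $A_1$ consists of the elements conjugating $a$ to $a^{\pm1}$. The Frobenius map conjugates $a$ to $a^2$, so $[\widehat A_1:A_1]=2$. Here $\cS=\widehat A_1$, so the formula of Theorem \ref{genus} would give the value $2$.

By Theorem \ref{double}, the groups of $\W$ with completion $\widehat G$ are the $G_\alpha$ with $\alpha\in\widehat A_1$. Each is a semidirect product $H\rtimes F_2$ in which a basis $s_1,s_2$ acts by $a$ and $a^k$, for some $k$. Replacing $s_2$ by $s_2s_1^{-k}$ shows that all these groups are isomorphic. Thus $g(G,\W)=1$, and the $\Oe_H$ hypothesis cannot be removed from Theorem \ref{genus}.
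\end{exa}

\begin{thebibliography}{99}

\bibitem{Bau} G. Baumslag. \emph{Residually finite groups with the same finite images.} Compositio Math. 29 (1974) 249--252.

\bibitem{BPZ1} V.R. de Bessa, A.L.P. Porto, P.A. Zalesskii. \emph{The profinite completion of accessible groups.} arXiv:2208.12985.

\bibitem{BPZ2} V.R. de Bessa, A.L.P. Porto, P.A. Zalesskii. \emph{Profinite genus of free products with finite amalgamation.} arXiv:2305.16054.

\bibitem{BPZ3} V.R. de Bessa, A.L.P. Porto, P.A. Zalesskii. \emph{Profinite genus of HNN-extensions with finite associated subgroups.} arXiv:2601.06934.

\bibitem{For} M. Forester. \emph{Deformation and rigidity of simplicial group actions on trees.} Geom. Topol. 6 (2002) 219--267.

\bibitem{GJ} A. Garrido, A. Jaikin-Zapirain. \emph{Free factors and profinite completions.} arXiv:2207.00912.

\bibitem{Gas} W. Gasch\"utz. \emph{Zu einem von B.~H. und H.~Neumann gestellten Problem.} Math. Nachr. 14 (1955) 249--252.

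\bibitem{GZ} F.J. Grunewald, P.A. Zalesskii. \emph{Genus for groups.} J. Algebra 326 (2011) 130--168.

\bibitem{HMP} L. Hanany, C. Meiri, D. Puder. \emph{Some orbits of free words that are determined by measures on finite groups.} J. Algebra 555 (2020) 305--324.

\bibitem{Lov} L. Lov\'asz. \emph{Operations with structures.} Acta Math. Acad. Sci. Hungar. 18 (1967) 321--328.

\bibitem{Piw} P. Piwek. \emph{Lack of profinite rigidity among extensions with free quotient.} arXiv:2311.18079.

\bibitem{R} L. Ribes. Profinite graphs and groups. Springer, 2017.

\bibitem{RZ} L. Ribes, P.A. Zalesskii. Profinite groups. Second edition, Springer, 2010.

\bibitem{Se} J.-P. Serre. Abelian $\ell$-adic representations and elliptic curves. Benjamin, 1968.

\bibitem{S} J.-P. Serre. Trees. Springer, 2003.

\bibitem{Wang} D. Wang. \emph{On groups profinitely isomorphic to free groups.} arXiv:2612.20686.

\bibitem{Wil} G. Wilkes. \emph{Profinite rigidity of graph manifolds and JSJ decompositions of 3-manifolds.} arXiv:1605.08244.

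\bibitem{Z} P.A. Zalesskii. \emph{Profinite groups, without free nonabelian pro-$p$-subgroups, that act on trees.} Math. USSR Sbornik 69 (1991) 57--67.

\end{thebibliography}
\end{document}
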